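\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{note}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{A One-Row Proof of the Repair-Matrix Bound for Exact-Repair Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sasidharan, Senthoor and Kumar bounded the gap between the exact-repair and functional-repair tradeoffs of regenerating codes for all $[n,k,d]$ with $k\ge3$. Their proof, and the shorter one due to Duursma, partition a trapezium of repair messages into blocks and sum an estimate over the blocks. We show that one estimate, applied to one helper node, is enough. The resulting proof needs no partition and no symmetry assumption. It yields the full theorem, and a strictly stronger bound whenever the original argument uses more than one block of columns.
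\end{abstract}

\section{Introduction}

A distributed storage system spreads a coded file over many nodes and must rebuild these nodes as they fail. Two costs then compete: the amount stored in a node, and the amount downloaded to rebuild it. Regenerating codes \cite{Dim} were introduced to study this competition. The best tradeoff is known when a replacement node may differ from the node that was lost. Requiring an exact copy makes the tradeoff strictly worse. This was proved for general parameters, with an explicit gap, by Sasidharan, Senthoor and Kumar \cite{SSK}, whose result is now called the repair-matrix bound. The purpose of this paper is to give a simpler proof of it.

\section{Regenerating Codes}

A file, uniformly distributed on $\mathbb{F}^B$ for a finite field $\mathbb{F}$, is encoded into $n$ nodes of $\alpha$ symbols each. Any $k$ nodes determine the file. A failed node is rebuilt from any $d$ others, $k\le d<n$, each of which sends $\beta$ symbols computed from its own content. Repair is \emph{exact} if the lost content is reproduced, and \emph{functional} if only the two properties above are preserved. The maps involved need not be linear. Throughout, we write
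\[
D=d-k+1\ge1 .
\]

\subsection{The Tradeoff Under Functional Repair}

The cut-set bound of \cite{Dim}, which is tight for functional repair, is
\[
B\le\hat B=\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}.
\]
Its linear pieces are
\[
B_j=j\alpha+\sum_{i=j}^{k-1}(d-i)\beta,\qquad 0\le j\le k .
\]
A point of the tradeoff is specified by $\alpha=(d-p+1)\beta-\theta$, with $1\le p\le k$ and $0\le\theta<\beta$. At this point
\begin{equation}\label{eq:Bp}
B_p=\hat B,\qquad B_{p-1}=\hat B+\theta .
\end{equation}

\subsection{Interior Points Under Exact Repair}

Shah et al.\ \cite{Shah} showed that exact repair cannot attain most interior points of this tradeoff. Tian \cite{Tian433} showed for $[4,3,3]$ that they cannot even be approached, and \cite{SSK} extended this to all $k\ge3$. Further outer bounds appear in \cite{Du14,Du15,MT,Journal}. For $d=k$, Tian \cite{Tian26} has recently determined the exact-repair tradeoff by a conditional-copy argument. That result does not cover $d>k$.

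The proof in \cite{SSK} arranges the repair messages in a matrix with one row per helper. It bounds the entropy of a trapezium in this matrix from below, cuts the trapezium into rectangles and triangles in four different ways, and bounds every row of every rectangle from above. The simplest earlier route to the full result that we know is that of Duursma \cite[Prop.~4.1, Thm.~4.2]{Du14}. He shortens the row estimate and allows an arbitrary partition into rectangles. To recover the constants of \cite{SSK}, one must still choose the partition and count its rows.

We also use the row estimate, and its idea belongs to \cite{Shah,SSK,Du14}. Our contribution is to retain a term in it that is bounded away in \cite{SSK,Du14}, and to play this term against a set of nodes of least entropy. The resulting cancellation does the work of the partition, so that only one row is needed.

\section{Bounds on the Entropy of Repair Data from One Helper}

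Fix an exact-repair code. Any $d+1$ of its nodes form a code with the same $k,d,\alpha,\beta,B$, so we take $n=d+1$. Let $W_j$ be the content of node $j$, and let $S_m^j$ be the message from node $m$ for the repair of node $j$. Put $W_A=(W_j)_{j\in A}$ and $S_m^L=(S_m^j)_{j\in L}$. Entropies are taken to base $|\mathbb{F}|$. We use only the following facts:
\begin{itemize}
\item $H(W_j)\le\alpha$, $H(S_m^j)\le\beta$, and $H(W_A)=B$ when $|A|=k$;
\item $W_m$ determines $S_m^j$, and the $d$ messages sent to $j$ determine $W_j$.
\end{itemize}

For a set $A$ of at most $k$ nodes, define its \emph{excess}
\[
g(A)=H(W_A)+\sum_{i=|A|}^{k-1}(d-i)\beta-B .
\]
This is the slack in the cut-set bound when the nodes of $A$ are charged their true joint entropy. By definition, $g(A)\le B_{|A|}-B$ and $g$ vanishes on sets of size $k$. Also, for $|A|<k$ and $j\notin A$,
\begin{equation}\label{eq:step}
g(A)-g(A\cup\{j\})=(d-|A|)\beta-H(W_j\mid W_A).
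\end{equation}
Similar node-by-node deficits are used in \cite{Journal}, and the next lemma is a simple case of the chain-rule argument of \cite{Du15}.

\begin{lem}\label{lem:g}
If $|R|\le k$, $j\in R$ and $m\notin R$, then
\[
H(S_m^j\mid W_R)\le g(R\setminus\{j\})-g(R).
\]
In particular, $g$ does not increase when a set is enlarged, and hence $g\ge0$.
\end{lem}
\begin{IEEEproof}
Put $A=R\setminus\{j\}$. Given $W_A$, the $d-|A|$ messages sent to $j$ from outside $R$ determine $W_j$, and $S_m^j$ is one of them. Thus $H(W_j\mid W_A)+H(S_m^j\mid W_R)\le(d-|A|)\beta$. Now apply \eqref{eq:step}.
\end{IEEEproof}

\subsection{A Lower Bound for Some Row}

\begin{prop}\label{prop:low}
Let $A$ and $L$ be disjoint, with $|A|=k-\ell$ and $|L|=\ell$. Then some node $m\notin A\cup L$ satisfies
\[
H(S_m^L)\ge\ell\beta-g(A)/D .
\]
\end{prop}
\begin{IEEEproof}
Starting from $W_A$, rebuild the nodes of $L$ in increasing order. The only messages that cannot be computed along the way are the $\binom{\ell}{2}$ messages from a later node of $L$ to an earlier one, and those from the $D$ nodes outside $A\cup L$. Hence
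\[
B=H(W_{A\cup L})\le H(W_A)+\binom{\ell}{2}\beta+\sum_{m\notin A\cup L}H(S_m^L).
\]
Since $\sum_{i=k-\ell}^{k-1}(d-i)=D\ell+\binom{\ell}{2}$, this says that the $D$ terms $H(S_m^L)$ sum to at least $D\ell\beta-g(A)$.
\end{IEEEproof}

\subsection{An Upper Bound for Every Row}

\begin{prop}\label{prop:up}
Let $L\subseteq R$ and $m\notin R$, with $1\le|L|=\ell\le|R|=r<k$. Put $e=B_{r-1}-B$. Then
\[
H(S_m^L)\le\alpha-(d-r)\beta+\ell e-(\ell-1)g(R).
\]
\end{prop}
\begin{IEEEproof}
Since $S_m^L$ is a function of $W_m$,
\begin{align*}
\alpha-H(S_m^L)&\ge H(W_m\mid S_m^L)\ \ge\ H(W_m\mid W_R,S_m^L)\\
&=H(W_m\mid W_R)-H(S_m^L\mid W_R)\\
&\ge\big[(d-r)\beta-g(R)\big]-\ell\,\big[e-g(R)\big].
\end{align*}
The first bracket comes from \eqref{eq:step} and $g(R\cup\{m\})\ge0$. The second comes from Lemma~\ref{lem:g} and $g(R\setminus\{j\})\le e$, applied to each $j\in L$.
\end{IEEEproof}

\section{The Outer Bound}

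We first state the theorem of \cite{SSK}. When $k+1-r\ge r$, abbreviate
\[
N_r=q\Big(d+2-\frac{r(q+3)}{2}\Big),\qquad\text{where } q=\Big\lfloor\frac{k+1-r}{r}\Big\rfloor .
\]

\begin{thm}[Repair-matrix bound \cite{SSK}]\label{thm:ssk}
Let $k\ge3$ and $\alpha=(d-p+1)\beta-\theta$ with $0\le\theta<\beta$. With $\epsilon_0,\epsilon_1$ as in Table~\ref{tab}, every exact-repair code satisfies:
\begin{enumerate}
\item $B\le\hat B-\epsilon_1$ if $p=1$ and $\theta\ne0$;
\item $B\le\hat B-\max\{\epsilon_0,\epsilon_1\}$ if $2\le p\le k-2$;
\item $B\le\hat B-\epsilon_0$ if $p=k-1$ and $\theta<\frac{D}{D+1}\beta$.
\end{enumerate}
\end{thm}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{2.6}
\begin{tabular}{|c|c|c|}
\hline
Range & If $k+1-r<r$ & If $k+1-r\ge r$\\
\hline
$2\le p\le k-1$, \ $r=p$
& $\epsilon_0=\dfrac{D(k-p)(\beta-\theta)-\theta}{D(k-p+1)+1}$
& $\epsilon_0=\dfrac{N_r(p-1)(\beta-\theta)-\theta}{N_r\,p+1}$\\
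\hline
$1\le p\le k-2$, \ $r=p+1$
& $\epsilon_1=\dfrac{D[(k-p-2)\beta+\theta]}{D(k-p)+1}$
& $\epsilon_1=\dfrac{N_r[(p-1)\beta+\theta]}{N_r(p+1)+1}$\\
\hline
\end{tabular}
\caption{The gaps in Theorem~\ref{thm:ssk}}
\label{tab}
\end{table}

We obtain it from the following stronger statement, which holds for all $\alpha$ and $\beta$.

\begin{thm}\label{thm:main}
Let $2\le r\le k-1$, and put $\ell=\min\{r,\,k+1-r\}$ and $\Gamma=(d-r+\ell)\beta-\alpha$. Every exact-repair code satisfies
\[
B_{r-1}-B\ \ge\
\begin{cases}
\Gamma/\ell, & k\ge2r,\\
\Gamma/(\ell+1/D), & k<2r .
\end{cases}
\]
\end{thm}

\begin{cor}[\cite{SSK}]
In the three ranges of Theorem~\ref{thm:ssk}, exact-repair codes cannot approach the functional-repair tradeoff, even as $B\to\infty$.
\end{cor}
\begin{IEEEproof}
The table gives $\epsilon_1>0$ when $\theta>0$, and $\epsilon_0>0$ when $\theta=0$. For $p=k-1$ it gives $\epsilon_0=(D\beta-(D+1)\theta)/(2D+1)$, which is positive in the stated range. Finally, $\epsilon_0/\hat B$ and $\epsilon_1/\hat B$ depend only on $k,d,p$ and $\theta/\beta$.
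\end{IEEEproof}

\begin{note}
For $k<2r$, Theorem~\ref{thm:main} reproduces the entries of Table~\ref{tab}. For $k\ge2r$ and $\Gamma>0$ it improves them strictly, by replacing $N_r$ with $\infty$. We do not claim that it is the best known bound there; see \cite{Du14,MT,Journal,Tian26}.
\end{note}

\begin{example}
For $[4,3,3]$, the choice $r=2$ gives $3B\le4\alpha+6\beta$, the inequality of \cite{Tian433}.
\end{example}

\begin{example}
For $[5,4,4]$, the choice $r=3$ gives $3B\le7\alpha+6\beta$, as in \cite{SSK}. The choice $r=2$ gives $2B\le3\alpha+8\beta$. For $\alpha<4\beta$ this is stronger than the bound $5B\le7\alpha+22\beta$ found in \cite{SSK,Du14}.
\end{example}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Note that $2\le\ell\le r$, and put $e=B_{r-1}-B$. Among all sets of $k-\ell$ nodes, let $A$ have the least entropy, or equivalently the least excess. Take any $\ell$-set $L$ disjoint from $A$, and any $r$-set $R$ with $L\subseteq R\subseteq A\cup L$. Apply Proposition~\ref{prop:up} to the node $m$ supplied by Proposition~\ref{prop:low}. Comparing the two bounds on $H(S_m^L)$ gives
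\begin{equation}\label{eq:key}
\Gamma\le\ell e+g(A)/D-(\ell-1)g(R).
\end{equation}
If $k\ge2r$, then $k-\ell\ge r$, so $R$ lies in some set $R'$ of size $k-\ell$. By the choice of $A$ and Lemma~\ref{lem:g}, $g(A)\le g(R')\le g(R)$. Since $1/D\le1\le\ell-1$ and $g(R)\ge0$, inequality \eqref{eq:key} gives $\Gamma\le\ell e$.

If $k<2r$, then $|A|=r-1$, so $g(A)\le e$, and \eqref{eq:key} gives $\Gamma\le(\ell+1/D)e$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ssk}]
Only a change of notation remains. Take $r$ as in Table~\ref{tab}, and let $N=D$ in its first column of formulas and $N=N_r$ in its second. Then $\Gamma=(\ell-1)\beta+\theta$ for $r=p$, and $\Gamma=(\ell-2)\beta+\theta$ for $r=p+1$. In particular $\Gamma\ge0$. The two rows of the table are, respectively,
\[
\epsilon_0=\frac{\Gamma}{\ell+1/N}-\theta,\qquad\epsilon_1=\frac{\Gamma}{\ell+1/N}.
\]
By \eqref{eq:Bp}, the claims $B\le\hat B-\epsilon_0$ and $B\le\hat B-\epsilon_1$ therefore both read
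\begin{equation}\label{eq:target}
B_{r-1}-B\ge\frac{\Gamma}{\ell+1/N}.
\end{equation}
If $k<2r$, then $N=D$; in the boundary case $k=2r-1$ this holds because $q=1$ and $N_r=d+2-2r=D$. So \eqref{eq:target} is exactly Theorem~\ref{thm:main}. If $k\ge2r$, then $q\ge1$ and $r(q+3)/2\le r(q+1)\le k+1<d+2$. Hence $N>0$, and \eqref{eq:target} follows from $B_{r-1}-B\ge\Gamma/\ell$.
\end{IEEEproof}

\begin{thebibliography}{9}

\bibitem{Dim}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{SSK}
B.~Sasidharan, K.~Senthoor and P.~V. Kumar, ``An improved outer bound on the storage-repair-bandwidth tradeoff of exact-repair regenerating codes,'' arXiv:1312.6079, 2013.

\bibitem{Shah}
N.~B. Shah, K.~V. Rashmi, P.~V. Kumar and K.~Ramchandran, ``Distributed storage codes with repair-by-transfer and non-achievability of interior points on the storage-bandwidth tradeoff,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~3, 2012.

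\bibitem{Tian433}
C.~Tian, ``Rate region of the $(4,3,3)$ exact-repair regenerating codes,'' arXiv:1305.2440, 2013.

\bibitem{Du14}
I.~M. Duursma, ``Outer bounds for exact repair codes,'' arXiv:1406.4852, 2014.

\bibitem{Du15}
I.~M. Duursma, ``Shortened regenerating codes,'' arXiv:1505.00178, 2015.

\bibitem{MT}
S.~Mohajer and R.~Tandon, ``New bounds on the $(n,k,d)$ storage systems with exact repair,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015.

\bibitem{Journal}
B.~Sasidharan, N.~Prakash, M.~N. Krishnan, M.~Vajha, K.~Senthoor and P.~V. Kumar, ``Outer bounds on the storage-repair bandwidth tradeoff of exact-repair regenerating codes,'' arXiv:1606.04467, 2016.

\bibitem{Tian26}
C.~Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189, 2026.

\end{thebibliography}

\end{document}
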